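# Short proofs of the Ando–Doucha–Matsuzawa theorems on Banach–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, at full strength, of the four main theorems of Ando, Doucha and Matsuzawa's *Large scale geometry of Banach-Lie groups*. The theorem on exponential length follows from one mean value estimate. Property (T) for $E_n(A)$ follows from cutting a quadrant in two and a commutator identity, without assuming any known case of Property (T) or relative Property (T).

## 1. Introduction

### Definitions

A *length* on a Hausdorff topological group is a function $q\ge0$ with $q(1)=0$, $q(g^{-1})=q(g)$ and $q(gh)\le q(g)+q(h)$. It is *compatible* if the sets $\{q<t\}$ form a neighbourhood basis at $1$. Equivalently, $q(g^{-1}h)$ is a metric inducing the topology.

Following Rosendal [Ro1, Ro2], a compatible length $\ell$ is

- *maximal* if every continuous length $q$ satisfies $q\le K\ell+K$ for some $K$;
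- *minimal* if every compatible length $q$ satisfies $\ell\le Kq$ near $1$ for some $K$.

A set is *bounded* if every continuous length is bounded on it. A continuous affine isometric action on a Banach space is *proper* if all the sets $\{g:\|g\cdot0\|\le R\}$ are bounded. The *Haagerup property* is the existence of a proper action on a Hilbert space.

*Property (T)* means that every strongly continuous unitary representation with almost invariant vectors has a nonzero invariant vector. *Property (FH)* means that every continuous affine isometric action on a Hilbert space has a fixed point.

For a unital real or complex Banach algebra $A$, let $E_n(A)$ be the closed subgroup of $\mathrm{GL}(n,A)$ generated by the elementary matrices $e_{ij}(a)$, where $i\ne j$ and $a\in A$.

### The theorems of [ADM]

**Theorem A.** *Let $G$ be a connected Banach–Lie group with Lie algebra $\mathfrak g$. The exponential length*
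$$\ell(g)=\inf\Big\{\sum_{i=1}^n\|X_i\| : g=\exp X_1\cdots\exp X_n,\ X_i\in\mathfrak g\Big\}$$
*is compatible, maximal and minimal. It therefore defines the quasi-isometry type and the global Lipschitz structure of $G$.*

**Theorem B.** *Let $M$ be a semifinite von Neumann algebra on a separable Hilbert space, with an infinite direct summand and a normal faithful semifinite trace $\tau$. For $1\le p<\infty$, give*
$$U_p=\{u\in U(M):u-1\in L^p(M,\tau)\}$$
*the metric $\|u-v\|_p$.*

1. *$U_p$ is an unbounded Polish group acting properly on $L^p(M,\tau)$. In particular, $U_2$ has the Haagerup property.*
2. *If $M$ is a factor, then $U_p$ is Banach–Lie if and only if $M$ has type I.*
3. *If $M$ is a $\mathrm{II}_\infty$ factor, then for each $p$ the group $U_p$ is amenable if and only if $M$ is hyperfinite.*

**Theorem C.** *For every unital Banach algebra $A$ and $n\ge3$, the group $E_n(A)$ is unbounded and has (T) and (FH). If $A$ is abelian, then $E_n(A)$ is the identity component of $\mathrm{SL}(n,A)$, and $\mathrm{SL}(n,A)$ has (T) if and only if $\mathrm{SL}(n,A)/E_n(A)$ does. For $A=C(X)$ with $X$ compact Hausdorff, this quotient is $[X,\mathrm{SU}(n)]$.*

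**Theorem D.** *If $A$ is an infinite-dimensional unital $C^*$-algebra, then $E_2(A)$ does not have the Haagerup property. If $A$ is also separable and abelian, neither does $\mathrm{SL}(2,A)$.*

### Previous work and what is new

Ringrose [Ri] introduced exponential length for unitary groups. Shalom [Sh1] and Cornulier [Cor] proved cases of Theorem C using bounded generation. Theorem A is restated in the recent survey [Ro3]. The only proofs I know of Theorems A–D in full generality are those of [ADM]. They compare with the present proofs as follows.

| Theorem | Used in [ADM] | Used here instead |
|---|---|---|
| A | Compatibility of the Finsler distance [Up], comparison with that distance, and Rosendal's criteria for maximality and minimality | The mean value inequality and the definitions |
| B, amenability of $U_p$ | Finite-spectrum approximation, comparison of projections, and power series estimates | Hahn–Banach and the resolvent identity |
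| C | Relative (T) for $(\mathbb C^2\rtimes \mathrm{SL}_2(\mathbb C),\mathbb C^2)$, passage to diagonal subgroups, Mautner's lemma, and Lie theory | The spectral theorem, a commutator identity, and row reduction |
| D | Theorem A and the embedding theorems of [AMM, Ra, AM] | A variance identity |

Theorem C can also be deduced from Kazhdan's theorem for $\mathrm{SL}_n(\mathbb R)$ and Mautner's lemma, but that leaves the main work in a citation. Our proof includes Kazhdan's theorem as the case $A=\mathbb R$.

The proofs also give three statements beyond [ADM].

- The exponential length always equals the Finsler distance. In [ADM], equality is proved in the bi-invariant case and left undecided in general.
- The set $\{e_{12}(1),e_{21}(1)\}$ is a Kazhdan set for $E_n(A)$ with constant $1/5$, for all $A$ and $n\ge3$.
- Theorem D holds for every subgroup of $\mathrm{GL}(2,A)$ containing $e_{12}(A)$, without separability.

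The individual devices are classical. Partitioning the dual plane is the method of Burger [Bu], developed in [BM, Sh1], and two-element Kazhdan sets for $\mathrm{SL}_n(\mathbb R)$ are due to Shalom [Sh2]. Step 2 of §3 is a Heisenberg group form of the Mautner phenomenon. Section 4 uses the simplest case of the martingale method (cf. [Pi]).

No result of [ADM] is assumed. In Theorem B, the proper action and the implication from amenability to hyperfiniteness follow the ideas of [ADM]. Like [ADM], we use Connes' classification theorem for B(3). All other inputs are textbook facts, stated where used.

## 2. Proof of Theorem A

We use that multiplication is smooth, that $t\mapsto\exp tX$ is a homomorphism, and that $\exp$ is a local diffeomorphism at $0$. Since $G$ is connected, $\exp\mathfrak g$ generates $G$. Thus $\ell$ is finite, and it is clearly a length. Call $\sum\|X_i\|$ the *cost* of a factorization, and let $B_t$ be the open ball of radius $t$ in $\mathfrak g$.

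Near $(0,0)$, the map $\mu(X,Y)=\log(\exp X\exp Y)$ is smooth, with $\mu(X,0)=X$ and $\mu(0,Y)=Y$. Choose $r>0$ so that $\exp$ maps $B_r$ homeomorphically onto an open set, and $\mu$ is defined with $\|\partial_Y\mu\|\le2$ on $B_r\times B_r$. The mean value inequality gives
$$\|\mu(X,Y)\|\le\|X\|+2\|Y\|\qquad(X,Y\in B_r).\tag{1}$$
Because the coefficient of $\|X\|$ is $1$, this estimate can be iterated without loss.

**Compatibility.** Let $g=\exp X_1\cdots\exp X_n$ have cost less than $t\le r/2$. Put $Z_0=0$ and $Z_k=\mu(Z_{k-1},X_k)$. By (1) and induction, each $Z_k$ is defined and
$$\|Z_k\|\le2\sum_{i\le k}\|X_i\|<2t\le r.$$
Since $g=\exp Z_n$, we obtain
$$\exp B_t\subseteq\{\ell<t\}\subseteq\exp B_{2t}\qquad(0<t\le r/2).$$
So $\ell$ is compatible.

**Maximality.** Let $q$ be a continuous length. Choose $\delta>0$ with $q\le1$ on $\{\ell\le\delta\}$. Given $g$, put $m=\lfloor\ell(g)/\delta\rfloor+1$ and take a factorization of cost less than $m\delta$. Splitting $\exp X$ as $\exp(sX)\exp((1-s)X)$, with $0\le s\le1$, does not change the cost. We can therefore cut the factorization into $m$ consecutive blocks, each of cost at most $\delta$. Hence
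$$q(g)\le m\le\ell(g)/\delta+1.$$

**Minimality.** Let $q$ be a compatible length. Choose $\varepsilon>0$ with $\{q<\varepsilon\}\subseteq\exp B_{r/2}$. For $g=\exp X$ with $0<\|X\|<r/2$, take an integer $m$ with $r/2\le m\|X\|<r$. Since $\exp$ is injective on $B_r$,
$$g^m\notin\exp B_{r/2}.\tag{2}$$
Thus $\varepsilon\le q(g^m)\le mq(g)$, and
$$\ell(g)\le\|X\|<r/m\le(r/\varepsilon)\,q(g).$$

**Uniqueness of the Lipschitz structure.** Suppose $q$ is also maximal and minimal. For suitable $K$ and $\varepsilon$, we have $\ell\le Kq$ on $\{q<\varepsilon\}$ and $\ell\le Kq+K\le(K+K/\varepsilon)q$ elsewhere. By symmetry, $q$ and $\ell$ are bi-Lipschitz equivalent. ∎

**Complement: $\ell$ is the Finsler length.** The Finsler distance $d(1,g)$ is the infimum of $\int_0^1\|\gamma^{-1}\gamma'\|\,dt$ over piecewise $C^1$ paths $\gamma$ from $1$ to $g$. Each factorization gives a path whose length is its cost, so $d(1,g)\le\ell(g)$.

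Conversely, given $\gamma$, put $f=\ell\circ\gamma$. For small $h$,
$$|f(t+h)-f(t)|\le\big\|\log\big(\gamma(t)^{-1}\gamma(t+h)\big)\big\|.$$
Hence $f$ is Lipschitz and $|f'|\le\|\gamma^{-1}\gamma'\|$ almost everywhere. Integration gives $\ell(g)\le d(1,g)$.

## 3. Proof of Theorem C

Put $G=E_n(A)$, $u=e_{12}(1)$ and $v=e_{21}(1)$.

**Proposition.** *Let $n\ge3$, let $\pi$ be a strongly continuous unitary representation of $G$ on $\mathcal H$, and let $\mathcal H^G$ be the space of invariant vectors. Then for every $\xi\in\mathcal H$,*
$$\operatorname{dist}(\xi,\mathcal H^G)\le5\varepsilon,\qquad\text{where }\ \varepsilon=\max_{g\in\{u,v\}}\|\pi(g)\xi-\xi\|.\tag{3}$$

**Proof. Step 1: a nearby vector is fixed by $e_{13}(1)$.** By the spectral theorem for representations of $\mathbb R^2$ [BHV, Appendix D], there is a unique projection-valued measure $P$ on $\mathbb R^2$ with
$$\pi\big(e_{13}(s)e_{23}(t)\big)=\int e^{i(sx+ty)}\,dP(x,y)\qquad(s,t\in\mathbb R).$$
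Identify each $\gamma\in\{u^{\pm1},v^{\pm1}\}$ with its upper left $2\times2$ block. Conjugation by $\gamma$ acts on the column $(s,t)$ by this block. Uniqueness of $P$ gives $P(\gamma S)=\pi(\gamma^{\mathsf T})^{-1}P(S)\pi(\gamma^{\mathsf T})$ for every Borel set $S$. Since $u^{\mathsf T}=v$,
$$\|P(\gamma S)\xi\|=\|P(S)\pi(\gamma^{\mathsf T})\xi\|\ge\|P(S)\xi\|-\varepsilon.\tag{4}$$

Partition $\mathbb R^2\setminus\{0\}$ into two pairs of opposite quadrants:
$$S_+=\{x\ne0,\ y/x\ge0\},\qquad S_-=\{y\ne0,\ -x/y\ge0\}.$$
Then
$$S_+=uS_+\sqcup vS_+,\qquad S_-=v^{-1}S_-\sqcup u^{-1}S_-.$$
Indeed, use the coordinate $\sigma=y/x$ on $S_+$ and $\sigma=-x/y$ on $S_-$. In both cases the two maps are $\sigma\mapsto\sigma/(1+\sigma)$ and $\sigma\mapsto\sigma+1$. They carry $[0,\infty)$ onto $[0,1)$ and $[1,\infty)$, respectively.

Put $m_\pm=\|P(S_\pm)\xi\|$. By Pythagoras, one of the two halves $\gamma S_\pm$ of $S_\pm$ satisfies $\|P(\gamma S_\pm)\xi\|\le m_\pm/\sqrt2$. Now (4) gives $m_\pm-\varepsilon\le m_\pm/\sqrt2$, that is, $m_\pm\le(2+\sqrt2)\varepsilon$. The vector $\eta=P(\{0\})\xi$ is fixed by $e_{13}(1)$, and
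$$\|\xi-\eta\|=\sqrt{m_+^2+m_-^2}\le(2+2\sqrt2)\varepsilon\le5\varepsilon.$$

**Step 2: this vector is fixed by $G$.** Consider the continuous length $q(g)=\|\pi(g)\eta-\eta\|$. For distinct $i,j,k$, any $a\in A$ and any integer $m\ge1$,
$$e_{ik}(a)=[e_{ij}(m),e_{jk}(a/m)],\qquad e_{kj}(a)=[e_{ki}(a/m),e_{ij}(m)],$$
where $[g,h]=ghg^{-1}h^{-1}$. If $q(e_{ij}(1))=0$, then $q(e_{ij}(m))=0$, and so
$$q(e_{ik}(a))\le2q(e_{jk}(a/m))\longrightarrow0\qquad(m\to\infty).$$
Thus $q$ vanishes on $e_{ik}(A)$, and likewise on $e_{kj}(A)$.

Starting from $e_{13}(1)$, we obtain $e_{12}(A)$, and from it the rest of the first row. The first row gives every column but the first. Finally, $e_{i1}(A)$ comes from $e_{ij}(1)$ with $j\notin\{1,i\}$. So the closed subgroup $\{q=0\}$ contains all elementary matrices, and $\eta\in\mathcal H^G$. ∎

**Property (T).** By (3), a unit vector with $\varepsilon<1/5$ forces $\mathcal H^G\ne0$.

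**Property (FH).** This follows by Delorme's argument. Given a continuous affine isometric action on a Hilbert space, the function $\varphi_t(g)=e^{-t\|g\cdot0\|^2}$ is positive definite for $t>0$, by Schoenberg's theorem [BHV, Appendix C]. Its GNS vector satisfies $\|\pi(g)\xi-\xi\|^2=2-2\varphi_t(g)$. By (3), $\|\pi(g)\xi-\xi\|\le10\varepsilon$, so
$$1-\varphi_t(g)\le100\max\{1-\varphi_t(u),\,1-\varphi_t(v)\}.$$
Dividing by $t$ and letting $t\to0$ gives $\|g\cdot0\|\le10\max\{\|u\cdot0\|,\|v\cdot0\|\}$. The orbit of $0$ is bounded, so its circumcentre is fixed.

**Unboundedness.** For any $n\ge2$, give $M_n(A)$ the operator norm from its action on $A^n$. Then
$$\lambda(g)=\log\max\{\|g\|,\|g^{-1}\|\}\tag{5}$$
is a continuous length on $\mathrm{GL}(n,A)$, and $\lambda(e_{12}(a))\to\infty$ as $\|a\|\to\infty$.

**The abelian case.** If $g\in\mathrm{SL}(n,A)$ is close to $1$, all pivots in its row reduction are close to $1$, hence invertible. So $g$ is a product of elementary matrices and a diagonal matrix of determinant $1$. The latter is a product of blocks
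$$\operatorname{diag}(a,a^{-1})=w(a)w(-1),\qquad w(a)=e_{12}(a)e_{21}(-a^{-1})e_{12}(a).$$
The elementary matrices therefore generate an open, hence closed, subgroup of $\mathrm{SL}(n,A)$. It is path connected, so it equals both $G$ and the identity component. In particular, $G$ is normal and $\Gamma=\mathrm{SL}(n,A)/G$ is discrete.

Property (T) passes to quotients. Conversely, suppose $\Gamma$ has (T), and let $(\xi_i)$ be a net of almost invariant unit vectors for a representation of $\mathrm{SL}(n,A)$. The subspace $\mathcal H^G$ is invariant and carries a representation of $\Gamma$. By (3), $\operatorname{dist}(\xi_i,\mathcal H^G)\to0$. So this representation has almost invariant vectors, and hence a nonzero invariant vector.

Finally, $\mathrm{SL}(n,C(X))=C(X,\mathrm{SL}_n(\mathbb C))$, and its path components are the homotopy classes. Polar decomposition shows that the inclusion $\mathrm{SU}(n)\subset\mathrm{SL}_n(\mathbb C)$ is a homotopy equivalence. Thus $\Gamma\cong[X,\mathrm{SU}(n)]$. ∎

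## 4. Proof of Theorem D

Let $G$ be any subgroup of $\mathrm{GL}(2,A)$ containing $e_{12}(A)$, with the norm topology. Let it act continuously by affine isometries on a Hilbert space. We show that the action is not proper.

By continuity, there is an integer $R\ge1$ with $\|e_{12}(a)\cdot0\|\le1$ for $\|a\|\le1/R$. Taking $R$th powers gives $\|e_{12}(a)\cdot0\|\le R$ for $\|a\|\le1$.

An infinite-dimensional $C^*$-algebra contains positive elements $a_1,a_2,\dots$ of norm $1$ with $a_ia_j=0$ for $i\ne j$ [KR, Exercises 4.6.12–4.6.13]. They are disjointly supported functions in a maximal abelian subalgebra, so every finite sum of distinct $a_i$ has norm at most $1$.

Put $g_k=e_{12}(a_k)$, and let $F_k$ be the family of $2^k$ points
$$e_{12}\Big(\sum_{i\in I}a_i\Big)\cdot0,\qquad I\subseteq\{1,\dots,k\}.$$
Let $c_k$ be their mean and $V_k$ their mean square distance from $c_k$. Then $\|c_k\|\le R$ and $V_k\le R^2$. Since $F_k$ consists of $F_{k-1}$ and its isometric copy $g_kF_{k-1}$,
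$$V_k=V_{k-1}+\tfrac14\delta_k^2,\qquad\delta_k=\|g_k\cdot c_{k-1}-c_{k-1}\|.$$
Hence $\delta_k\to0$. Given $m\ge1$, choose $k$ with $m\delta_k\le1$. Then
$$\|e_{12}(ma_k)\cdot0\|=\|g_k^m\cdot0\|\le2\|c_{k-1}\|+m\delta_k\le2R+1.$$
As $\|ma_k\|=m$, the length (5) is unbounded on $\{g:\|g\cdot0\|\le2R+1\}$. So the action is not proper. ∎

## 5. Proof of Theorem B

We use the following basic facts about $L^p=L^p(M,\tau)$; see [PX]. It is a separable Banach space, $M\cap L^p$ is dense in it, and the sets $\{x\in M\cap L^p:\|x\|\le C\}$ are closed. Its dual is $L^{p'}$, where $1/p+1/p'=1$ and $L^\infty=M$. We also have Hölder's inequality, $\|x^*\|_p=\|x\|_p$, and $\|axb\|_p\le\|a\|\,\|x\|_p\|b\|$.

By functional calculus, every $u\in U_p$ has the form
$$u=e^{ia},\qquad a=a^*,\quad\|a\|\le\pi,\quad\|a\|_p\le\tfrac\pi2\|u-1\|_p.\tag{6}$$
We will also use the Cayley transform
$$c(h)=(1+ih)(1-ih)^{-1}=2(1-ih)^{-1}-1.$$

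### Part 1

The metric is bi-invariant, so $U_p$ is a topological group. If $u_k\in U_p$ and $u_k-1\to x$ in $L^p$, then $u=1+x$ lies in $M$. Moreover,
$$u^*u-1=u^*(u-u_k)+(u-u_k)^*u_k\longrightarrow0\quad\text{in }L^p.$$
So $u^*u=1$, and likewise $uu^*=1$. Thus $U_p-1$ is closed in $L^p$, and $U_p$ is Polish.

Since $\tau(1)=\infty$, there are projections $f$ of arbitrarily large finite trace. As $\|(1-2f)-1\|_p=2\tau(f)^{1/p}$, the group is unbounded.

The formula $u\cdot x=ux+u-1$ defines an affine isometric action on $L^p$. It is continuous because $\|(u-v)x\|_p\le\|u-v\|_p\|x\|$ on the dense subspace $M\cap L^p$.

To see that it is proper, let $q$ be a continuous length, and choose $\delta>0$ with $q\le1$ on the closed $\delta$-ball about $1$. Given $R>0$, fix an integer $m\ge\pi R/(2\delta)$. If $\|u\cdot0\|_p=\|u-1\|_p\le R$, then (6) gives $\|e^{ia/m}-1\|_p\le\|a\|_p/m\le\delta$. Hence $q(u)\le m$.

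### Part 2

In type I, $L^p$ is a Schatten ideal, which is a Banach algebra after normalizing $\tau$. The invertible operators in $1+L^p$ therefore form a Banach–Lie group. The map $c$ is a diffeomorphism from a neighbourhood of $0$ in $L^p$ onto a neighbourhood of $1$, and $c(h)$ is unitary exactly when $h=h^*$. So $U_p$ is a Lie subgroup.

In type II, there are nonzero projections $f$ of arbitrarily small trace. Every neighbourhood of $1$ then contains a nontrivial subgroup $\{1,1-2f\}$. This is impossible in a Banach–Lie group by (2), whose proof did not use connectedness.

### Part 3

A group is *amenable* if every continuous affine action on a nonempty compact convex subset of a locally convex space has a fixed point. Connes' theorem [Con] says that, for a $\mathrm{II}_\infty$ factor $M$ on a separable Hilbert space $H$, the following are equivalent:

- $M$ is hyperfinite;
- $M\cong\mathcal R\,\bar\otimes\,B(\ell^2)$, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor;
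- for each $T\in B(H)$, the weakly closed convex hull $K_T$ of $\{uTu^*:u\in U(M)\}$ meets $M'$.

**Suppose $U_p$ is amenable.** Take $H=L^2$. For $x\in M\cap L^2$, Hölder's inequality gives
$$\|(u-v)x\|_2^2\le2\|u-v\|_p\|xx^*\|_{p'}.$$
So convergence in $U_p$ implies strong convergence, and $U_p$ acts continuously by conjugation on the weakly compact set $K_T$. A fixed point commutes with $1-2f$ for every projection $f$ of finite trace. These projections generate $M$, so the fixed point lies in $M'$. Thus $M$ is hyperfinite.

**Suppose $M=\mathcal R\,\bar\otimes\,B(\ell^2)$.** Let $\mathcal R_k\subset\mathcal R$ be increasing unital matrix algebras with weakly dense union. Let $r_k\uparrow1$ be finite rank projections on $\ell^2$. Put
$$N_k=\mathcal R_k\otimes r_kB(\ell^2)r_k,\qquad N=\bigcup_kN_k,\qquad f_k=1\otimes r_k.$$

First, $N$ is dense in $L^p$. Indeed, let $y\in L^{p'}$ annihilate $N$. Since $\tau(f_k)<\infty$, the element $f_kyf_k$ lies in $L^1$. It annihilates $f_kNf_k$, which is $\sigma$-weakly dense in $f_kMf_k$, so it is zero. As $f_k\uparrow1$, we get $y=0$. Density follows by Hahn–Banach.

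Next, the groups $G_k=U_p\cap(1+N_k)$ are compact and increasing. We claim that their union is dense. For self-adjoint $h,b\in M\cap L^p$, the resolvent identity
$$c(h)-c(b)=2i(1-ih)^{-1}(h-b)(1-ib)^{-1}$$
gives $\|c(h)-c(b)\|_p\le2\|h-b\|_p$. By (6), every $u\in U_p$ equals $c(h)^2$, where $h=\tan(a/4)\in M\cap L^p$. For self-adjoint $b\in N_k$, we have $c(b)^2\in G_k$ and
$$\|u-c(b)^2\|_p\le4\|h-b\|_p.$$
The right side can be made arbitrarily small, since $N$ is dense and closed under taking real parts. This proves the claim.

In a continuous affine action on a nonempty compact convex set, each $G_k$ has a fixed point, by averaging. The fixed point sets are compact and decreasing, so they have a common point. By density, this point is fixed by $U_p$. Hence $U_p$ is amenable. ∎
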